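# Many real singularities from a cutoff and Chebyshev polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerario and Stecconi proved that every intrinsic semialgebraic singularity type of codimension between $1$ and $n$ is realized, with total Betti number of order $d^n$, by an open set of degree $d$ polynomial maps on $S^n$. We give a short deterministic proof that uses neither Gaussian fields nor the h-principle. We also settle their stronger assertion about individual Betti numbers. It always holds below the top homological degree. In the top degree we prove it under an evidently necessary condition, and we show that this condition can fail.

## 1. Introduction

Let $\mathcal P_d$ be the space of maps $S^n\to\mathbb R^k$ whose components are homogeneous polynomials of degree $d$ in $x_0,\dots,x_n$. A set of jets $W\subset J^r(S^n,\mathbb R^k)$ is *intrinsic* if all embeddings $\mathbb R^n\to S^n$ pull it back to the same set $W_0\subset J^r(\mathbb R^n,\mathbb R^k)$. Write
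$$\Sigma(p)=\{x: j^r_xp\in W\}.$$
For maps on domains in $\mathbb R^n$, define $\Sigma$ in the same way using $W_0$. The Betti numbers $b_i$ are those of singular homology over a fixed field, and $b=\sum_i b_i$.

Throughout, $W$ is nonempty, intrinsic and semialgebraic, of codimension $c$ with $0<c\le n$. It need not be closed or smooth. Put $s=n-c$.

**Theorem 1** (Lerario–Stecconi [1, Theorem 1]). *There are $C>0$ and $d_0$, depending only on $W$, such that for every $d\ge d_0$ there is a nonempty open set $U_d\subset\mathcal P_d$ with*
$$b(\Sigma(p))\ge b_0(\Sigma(p))\ge Cd^n\qquad\text{for all }p\in U_d .$$

### Previous work

The order $d^n$ is optimal, by the upper bound for generic maps in [2, Theorem 1]. For projective hypersurfaces, Itenberg and Viro [3] obtained asymptotically maximal examples by patchworking. Ancona [4] obtained the order $d^n$ for complete intersections in smooth real projective varieties by a probabilistic argument.

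For general $W$, the only earlier proof I know is the one in [1], which follows Ancona's method. It has two parts.

- A local example is taken from [2, Corollary 20]. This rests on the holonomic approximation theorem and a semicontinuity theorem for Betti numbers. Thom's isotopy lemma makes the example stable.
- The example is shown to occur with positive probability in each ball of radius $1/d$. This uses Hörmander's spectral asymptotics, together with convergence and support theorems for smooth Gaussian fields.

### What is new

Section 2 replaces both parts. The local example is made by joining, with a cutoff function, a map whose jet meets $W_0$ to one whose jet avoids it. We approximate this example by a polynomial and copy it by composing with Chebyshev polynomials. The only tools are the constant rank theorem, Weierstrass approximation, and the fact that a semialgebraic set is a finite union of smooth submanifolds. No result of [1] or [2] is used.

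Using Chebyshev polynomials to produce many singularities is classical, notably in Chmutov's nodal hypersurfaces (see [5, §2]). The coordinatewise Chebyshev map is used in [6] to copy limit cycles. Trapping components by a condition on a boundary is the barrier idea of Nazarov and Sodin [7].

The remark following Theorem 1 in [1] asserts more: the bound should hold for each of $b_0,\dots,b_s$. For $s=0$ this is Theorem 1. For $s\ge1$, the next result proves the assertion for every $W$ for which it is true, and shows that it is not always true.

**Theorem 2.** *Let $s\ge1$.*

*(a) In Theorem 1 one can require $b_i(\Sigma(p))\ge Cd^n$ for all $0\le i<s$.*

*(b) One can require this for all $0\le i\le s$ if and only if, for at least one $d\ge r$, the maps $p\in\mathcal P_d$ with $b_s(\Sigma(p))\ne0$ form a set of positive measure. With $\mathbb Z/2$ coefficients, this condition holds whenever $W$ is a real algebraic set or a closed submanifold without boundary.*

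*(c) For every $n\ge2$ there is a closed intrinsic semialgebraic set $W\subset J^2(S^n,\mathbb R^2)$ with $s=1$ such that, for every $d\ge1$, almost every $p\in\mathcal P_d$ has $b_1(\Sigma(p))=0$.*

The results of [1] on expected values and on umbilics are not treated here.

## 2. Proof of Theorem 1

The hypotheses on $W$ enter only through three facts.

**(W1)** If $\psi$ embeds a domain of $\mathbb R^n$ in $S^n$, then $\Sigma(p\circ\psi)=\psi^{-1}(\Sigma(p))$. Also, $W_0$ is invariant under affine changes of coordinates in $\mathbb R^n$.

**(W2)** $W_0$ is not dense in $J^r(\mathbb R^n,\mathbb R^k)$.

**(W3)** There is a smooth submersion $F$ from an open subset of $J^r(\mathbb R^n,\mathbb R^k)$ to $\mathbb R^c$ with $\emptyset\ne F^{-1}(0)\subset W_0$.

Fact (W1) follows from the definition of intrinsic, since every germ of an embedding is the germ of an embedding of all of $\mathbb R^n$. Facts (W2) and (W3) hold because $W_0$ is a finite union of smooth submanifolds of positive codimension, one of which has codimension $c$.

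### Step 1. A map that meets $W_0$ stably

A zero of a smooth map is *regular* if the differential there is onto.

**Lemma 3.** *There is a polynomial map $h:\mathbb R^n\to\mathbb R^k$ such that $F\circ j^rh$ has a regular zero.*

*Proof.* Let $V$ be the space of polynomial maps $\mathbb R^n\to\mathbb R^k$ of degree at most $(r+1)^2+r$, and let $V_x=\{g\in V:j^r_xg=0\}$. Then
$$V_x+V_y=V\qquad\text{whenever }x\neq y. \tag{1}$$
Indeed, take an affine function $\ell$ with $\ell(x)=0$ and $\ell(y)=1$, and put $\eta=1-(1-\ell^{r+1})^{r+1}$. If $t$ is the order $r$ Taylor polynomial of $g\in V$ at $y$, then $\eta t\in V_x$ and $g-\eta t\in V_y$.

Put $G(x,g)=F(j^r_xg)$, defined on an open subset of $\mathbb R^n\times V$. At each $x$, the linear map $g\mapsto j_x^rg$ is onto the space of jets at $x$. Hence $\partial_gG$ is onto, and $Z=G^{-1}(0)$ is a nonempty manifold of dimension $\dim V+n-c\ge\dim V$.

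Let $\pi:Z\to V$ be the projection. If $(x,g)\in Z$, then $\{x\}\times(g+V_x)\subset Z$, so
$$V_x\subset\operatorname{im}d\pi_{(x,g)}. \tag{2}$$

Suppose that $\pi$ is nowhere a submersion. Near a point of maximal rank, the constant rank theorem makes $\pi$ a submersion onto a submanifold $Y\subset V$ with $\dim Y<\dim V\le\dim Z$. Its fibres have positive dimension, so one of them contains two points $(x,g)\ne(y,g)$. By (1) and (2), $T_gY\supset V_x+V_y=V$, a contradiction.

So $d\pi$ is onto at some $(a,h)\in Z$. This means that for every $\dot g\in V$ there is $\dot x$ with $\partial_xG\,\dot x=-\partial_gG\,\dot g$. Since $\partial_gG$ is onto, so is $\partial_xG(a,h)$. ∎

### Step 2. Cutting off

Let $N\subset\mathbb R^n$ be a compact domain with smooth boundary, possibly disconnected. Give $C^\infty(N,\mathbb R^k)$ the $C^{r+1}$ norm. A *seed* on $N$ is a nonempty open set $\mathcal U\subset C^\infty(N,\mathbb R^k)$ such that $\Sigma(g)\cap\partial N=\emptyset$ for all $g\in\mathcal U$.

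**Lemma 4.** *There is a seed $\mathcal U$ with $\Sigma(g)\ne\emptyset$ for all $g\in\mathcal U$.*

*Proof.* Let $a$ be a regular zero of $F\circ j^rh$, as in Lemma 3. By (W2) and translation invariance, there is a polynomial map $h_0$ with $j^r_ah_0\notin\overline{W_0}$. By continuity, $j^rh_0$ avoids $\overline{W_0}$ on a closed ball $B$ centred at $a$. Take a smooth function $\chi$ equal to $1$ near $a$ and to $0$ near $\partial B$, and put
$$f=\chi h+(1-\chi)h_0 .$$

Let $g$ be sufficiently close to $f$ on $B$. Then $j^rg$ avoids $\overline{W_0}$ on $\partial B$, by compactness. Also $F\circ j^rg$ has a regular zero near $a$, since regular zeros persist under $C^1$-small perturbations. This zero lies in $\Sigma(g)$. So a small neighbourhood of $f$ is the required seed on $B$. ∎

### Step 3. Copying

**Lemma 5.** *For every seed $\mathcal U$ there is an integer $e\ge1$ with the following property. For every $d\ge e$ there is a nonempty open set $U_d\subset\mathcal P_d$ such that, for all $p\in U_d$ and all $i$,*
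$$b_i(\Sigma(p))\ \ge\ \Big(\frac d{3e}\Big)^n\,\min_{g\in\mathcal U}b_i(\Sigma(g)).$$

*Proof.* By (W1) we may assume that the domain $N$ of the seed lies in $(0,1)^n$. Fix $f\in\mathcal U$. By the Weierstrass theorem with derivatives, there is a polynomial map $Q$ that is $C^{r+1}$-close to $f$ on $N$ and to $0$ on the disjoint set $-N$. The maps $Q(y)+Q(-y)$ and $Q(y)-Q(-y)$ then both belong to $\mathcal U$. The first is even and the second is odd. Let $e\ge1$ bound their degrees.

Given $d\ge e$, let $q$ be the one with the parity of $d$. Let $m$ be the largest odd integer with $em\le d$. Then $d<e(m+2)\le3em$.

The Chebyshev polynomial $T_m$, defined by $T_m(\cos\theta)=\cos m\theta$, is odd and has degree $m$. It maps each of the $m$ disjoint intervals
$$\Big(\cos\tfrac{j\pi}m,\ \cos\tfrac{(j-1)\pi}m\Big),\qquad j=1,\dots,m,$$
diffeomorphically onto $(-1,1)$. Define
$$\Phi(x_0,\dots,x_n)=\big(T_m(\sqrt n\,x_1),\dots,T_m(\sqrt n\,x_n)\big).$$
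The hemisphere $x_0>0$ is a graph over the open unit ball, which contains the cube $(-1/\sqrt n,1/\sqrt n)^n$. So $\Phi$ maps each of $m^n$ disjoint open subsets of $S^n$ diffeomorphically onto $(-1,1)^n$. Restricting the inverse maps to $N$ gives embeddings $\psi_1,\dots,\psi_{m^n}:N\to S^n$ with disjoint images and $\Phi\circ\psi_\alpha=\mathrm{id}$.

Every monomial of $q\circ\Phi$ has a degree $l\le em\le d$ with $l\equiv d\pmod 2$. Multiply it by $(x_0^2+\dots+x_n^2)^{(d-l)/2}$. This does not change its values on the sphere, so $q\circ\Phi|_{S^n}\in\mathcal P_d$. The set
$$U_d=\{p\in\mathcal P_d:\ p\circ\psi_\alpha\in\mathcal U\text{ for all }\alpha\}$$
is open. It contains $q\circ\Phi$, because $q\circ\Phi\circ\psi_\alpha=q$.

Let $p\in U_d$. By (W1), $\psi_\alpha$ maps $\Sigma(p\circ\psi_\alpha)$ homeomorphically onto $\Sigma(p)\cap\psi_\alpha(N)$. This set is closed in $\Sigma(p)$ because $N$ is compact. It is open in $\Sigma(p)$ because it misses $\psi_\alpha(\partial N)$. These $m^n$ sets are disjoint, so
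$$b_i(\Sigma(p))\ge\sum_{\alpha=1}^{m^n} b_i(\Sigma(p\circ\psi_\alpha)).$$
Since $m\ge d/(3e)$, the lemma follows. ∎

Apply Lemma 5, with $i=0$, to the seed of Lemma 4. This proves Theorem 1 with $d_0=e$ and $C=(3e)^{-n}$. ∎

## 3. Individual Betti numbers

This section proves Theorem 2. It is not needed for Theorem 1.

### Proof of (a)

We cut off around a torus instead of a point. Keep $h,h_0,a,B$ from Lemma 4. On a small neighbourhood of $a$ in $B$, choose coordinates $(y,z)\in\mathbb R^s\times\mathbb R^c$ with $z=F\circ j^rh$.

Embed a torus $A=(S^1)^{s-1}$ in the slice $z=0$; for $s=1$ this is a point. This is possible because $S^1\times\mathbb R$ embeds in $\mathbb R^2$, and so by induction $(S^1)^{s-1}\times\mathbb R$ embeds in $\mathbb R^s$. Let $N$ be a closed tubular neighbourhood of $A$ in $\mathbb R^n$, contained in the coordinate patch. Put $f=\chi h+(1-\chi)h_0$, where now $\chi=1$ near $A$ and $\chi=0$ near $\partial N$. As before, every small neighbourhood of $f$ is a seed on $N$.

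Choose a closed ball $\Delta\subset\mathbb R^c$ about $0$ so small that $A\times\Delta\subset N$ and $\chi=1$ near $A\times\Delta$. For $y\in A$, consider the map
$$\Delta\to\mathbb R^c,\qquad z\mapsto z-F\big(j^r_{(y,z)}g\big).$$
It vanishes identically when $g=f$. So for $g$ close to $f$, it is a contraction of $\Delta$ into itself, uniformly in $y$. Its fixed point $\zeta(y)$ depends continuously on $y$, and $(y,\zeta(y))\in\Sigma(g)$.

We obtain a continuous map $A\to\Sigma(g)$. The composite $A\to\Sigma(g)\hookrightarrow N$ is homotopic, through $y\mapsto(y,t\zeta(y))$, to the inclusion $A\hookrightarrow N$, which is a homotopy equivalence. Hence $H_i(A)\to H_i(\Sigma(g))$ is injective, and
$$b_i(\Sigma(g))\ge\binom{s-1}{i}\ge1\qquad(0\le i<s).$$
Lemma 5 finishes the proof. ∎

### Proof of (b)

The condition is necessary, since nonempty open sets have positive measure. For the remaining claims we use two standard facts.

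- **Thom's isotopy lemma** [8, Part I, Chapter 1]. Let $\sigma$ be a smooth map from a compact manifold that is transverse to a closed Whitney stratified set $X$ and sends the boundary outside $X$. Then for every sufficiently $C^1$-close smooth map $\sigma'$, there is a stratum-preserving homeomorphism $\sigma^{-1}(X)\to\sigma'^{-1}(X)$.
- **The fundamental class** [9, §11.3]. A compact real algebraic set of dimension $s$ has $H_s(\,\cdot\,;\mathbb Z/2)\ne0$.

Fix a Whitney stratification of the semialgebraic set $\overline W$ in which $W$ is a union of strata. For $d\ge r$, the space $\mathcal P_d$ realizes every $r$-jet at every point. By parametric transversality, $j^rp$ is transverse to all strata for almost every $p\in\mathcal P_d$.

Assume the condition in (b), and choose such a transverse $p$ with $b_s(\Sigma(p))\ne0$. The set $(j^rp)^{-1}(\overline W)$ is a proper closed subset of $S^n$. So it lies in $\psi(\operatorname{int}N')$ for some embedding $\psi$ of a closed ball $N'\subset\mathbb R^n$. By the isotopy lemma, a small neighbourhood $\mathcal U'$ of $p\circ\psi$ is a seed with $b_s(\Sigma(g))\ge1$ for all $g\in\mathcal U'$.

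Let $\mathcal U$ be the seed on $N$ from (a). Translate $N'$ so that it is disjoint from $N$. Then $\mathcal U\times\mathcal U'$ is a seed on $N\sqcup N'$ for which $b_0,\dots,b_s$ are always at least $1$. Lemma 5 gives the required bound.

Finally, suppose that $W$ is real algebraic or a closed submanifold without boundary. Take the set $U_d$ built from Lemmas 4 and 5, with $d$ large. The regular zeros in Lemma 4 show that $\Sigma(p)$ contains an $s$-dimensional disc for every $p\in U_d$. For almost every such $p$, transversality then makes $\Sigma(p)$ a compact real algebraic set, or a closed manifold, of dimension exactly $s$. In both cases $b_s(\Sigma(p);\mathbb Z/2)\neq0$. ∎

### Proof of (c)

Let $W$ consist of the jets $j^2_x(u,v)$ such that, for some $\lambda\in[-1,1]$, the function $v-\lambda u$ has a critical point at $x$ with positive semidefinite Hessian.

This set is semialgebraic. It is closed because $[-1,1]$ is compact. It is intrinsic because the Hessian at a critical point does not depend on coordinates.

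The set $W$ lies in the set of jets whose differential has rank at most one, which has codimension $n-1$. It contains a nonempty open subset of the manifold of jets of rank exactly one: require $d_xu\ne0$, $|\lambda|<1$ and a positive definite Hessian. Hence $c=n-1$ and $s=1$.

For $d\ge1$, the space $\mathcal P_d$ realizes every $1$-jet at every point. By parametric transversality, almost every $p=(u,v)$ has the following two properties.

1. The forms $du$ and $dv$ have no common zero.
2. The equation $d_x(v-\lambda u)=0$ is regular on $S^n\times\mathbb R$.

Let $\Gamma$ be the set of solutions $(x,\lambda)$ of this equation, and let $H$ denote the Hessian of $v-\lambda u$ at $x$. Property 2 says that at each point of $\Gamma$ the linear map
$$L:T_xS^n\times\mathbb R\to T_x^*S^n,\qquad L(\xi,\mu)=H(\xi,\cdot)-\mu\,d_xu,$$
is onto. So $\Gamma$ is a smooth curve with tangent line $\ker L$.

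By property 1, $d_xu\ne0$ on $\Gamma$, so $x$ determines $\lambda$. Therefore $\Sigma(p)$ is homeomorphic to the compact set
$$\Gamma_+=\{(x,\lambda)\in\Gamma:\ |\lambda|\le1,\ H\ge0\}.$$
The components of $\Gamma_+$ are points, arcs or circles. It suffices to exclude circles.

Suppose that $\Gamma_+$ contains a circle. Choose a point of it where $u(x)$ is maximal, and a nonzero tangent vector $(\xi,\mu)$ there. Then
$$d_xu(\xi)=0,\qquad H(\xi,\cdot)=\mu\,d_xu .$$
It follows that $H(\xi,\xi)=0$. Since $H\ge0$, this forces $H(\xi,\cdot)=0$, and hence $\mu=0$. Moreover, every covector in the image of $L$ now vanishes on $\xi$. Since $L$ is onto, $\xi=0$. This contradicts $(\xi,\mu)\ne0$, so $b_1(\Sigma(p))=0$. ∎
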